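\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Emb}{\mathbb{S}}
\newcommand{\Path}{\mathbb{P}}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\down}{{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Bisimulations as Retracts]{Bisimulations as Retracts:\\ A Short Proof of the Arboreal Back-and-Forth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem on arboreal categories, due to Abramsky and Reggio, identifies bisimilarity with back-and-forth equivalence for any two objects that have a product. We give a short proof: a back-and-forth system defines an idempotent on the product, and the image of this idempotent is a bisimulation. Beyond a proper factorisation system and an initial object, we use only that objects are colimits of their paths. Stability, coproducts of paths, connectedness and the 2-out-of-3 condition are not needed. The theorem holds in every arboreal category when the members of a back-and-forth system are spans of path embeddings. The published formulation records only the two images of each span. We recover it under a weakening of a uniqueness property used in the original proof, and show by an example that it is false without some such hypothesis.
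\end{abstract}

\maketitle

\section{Introduction}

Game comonads \cite{ADW17,AS18,AS21} turn the model comparison games of finite model theory into constructions on relational structures. Abramsky and Reggio \cite{AR21,AR23} axiomatised their categories of coalgebras as \emph{arboreal categories}. Their main result \cite[Theorem~6.4]{AR23} says that two objects $X,Y$ which have a product are bisimilar exactly when they are back-and-forth equivalent. The hard part is to produce, from a back-and-forth system $\B$, an object $Z$ whose paths are the members of $\B$ and no others.

In \cite{AR23}, $Z$ is the image in $X\times Y$ of the coproduct of the paths in $\B$. One must then show that no unwanted path has been created. This takes a theory of images, pullbacks and suprema of embeddings \cite[Lemmas~2.6, 2.7, 3.15, 5.5 and Proposition~5.6]{AR23}, and uses the axioms of stability and connectedness. Jakl and Reggio \cite{JR26} found that connectedness fails for the modal comonads. They replaced it with \emph{tree-connectedness} and adapted the earlier proofs. In the related framework of Dubut, Goubault and Goubault-Larrecq \cite{DGG16}, the good behaviour of colimits of paths is likewise a hypothesis. This suggests a question:

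\begin{center}
\fbox{Can the bisimulation be found without forming any new colimit?}
\end{center}

We show that it can. Think of a path in $X\times Y$ as a run in $X$ alongside a run in $Y$. Leave it alone for as long as it stays in $\B$. From the moment it leaves $\B$, overwrite the run in $Y$ with Duplicator's answers to the run in $X$. Since $X\times Y$ is the colimit of its paths, this rule defines an endomorphism $r$ of $X\times Y$. It is idempotent, and the paths it fixes are the members of $\B$. We take $Z$ to be its image. Unwanted paths cannot occur, because every path in $Z$ is fixed by $r$.

One point about the statement needs care. In \cite{AR23}, back-and-forth systems are introduced as collections of spans $X\leftarrowtail P\emb Y$, but the formal definition retains only the pair of images of each span. The two versions agree if there is at most one embedding between any two paths. This property is asserted in \cite[Lemma~3.15(c)]{AR23}, is used in the proof of the theorem there, and holds in the running examples of that paper. However, it does not follow from the axioms. We prove the span version in every arboreal category (Theorem~\ref{t:main}), and the pair version under a condition weaker than this uniqueness property (Corollary~\ref{c:pairs}). We do not prove the pair version from the axioms alone, because it is false in that generality (Example~\ref{e:counter}).

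Several ingredients are borrowed. Systems of spans, and the easy direction of the theorem, go back to Joyal, Nielsen and Winskel \cite{JNW96}. Spans also serve as game positions in the work of Reggio and Riba \cite{RR23}. Working inside $X\times Y$ with a downwards closed system is taken from \cite{AR23}, and Lemma~\ref{l:section} adapts the treatment of existential games given there. Describing a two-way strategy by a family of one-way strategies recalls the locally invertible pairs of Abramsky and Shah \cite{AS18}. The idempotent and the counterexample are, to our knowledge, new.

Section~\ref{s:prelim} fixes the definitions, Section~\ref{s:main} proves the theorem, and Section~\ref{s:pairs} compares spans with pairs. No result on arboreal categories is assumed.

\section{Preliminaries}\label{s:prelim}

Throughout, $\C$ is a locally small, well-powered category with an initial object $\mathbf 0$ and a proper factorisation system. Thus every morphism is a \emph{quotient} ($\epi$) followed by an \emph{embedding} ($\emb$), quotients have the left lifting property against embeddings, quotients are epic, and embeddings are monic. We use the standard facts \cite{FK72} that embeddings include the isomorphisms, compose, and satisfy the cancellation law
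\begin{equation}\label{cancel}\tag{C}
gf \text{ is an embedding} \ \Longrightarrow\ f \text{ is an embedding}.
\end{equation}

\subsection{Paths}
For embeddings $m,n$ into $X$, write $m\le n$ if $m=nk$ for some, necessarily unique, $k$. Let $\Emb X$ be the resulting poset, whose elements we denote by representatives. An object $P$ is a \emph{path} if $\Emb P$ is a finite chain. A \emph{path embedding} is an embedding whose domain is a path, and $\Path X\subseteq\Emb X$ is the poset of path embeddings into $X$. Its covering relation is written $\prec$.

\begin{lem}\label{l:tree}
$\Path X$ is a tree: it has a least element $\bot_X$, its root, and $\down m$ is a finite chain for each $m\in\Path X$. The height $|\down m|-1$ of $m$ depends only on $\dom m$.
\end{lem}

\begin{proof}
Composition with an embedding $m\colon S\emb X$ is an order isomorphism from $\Emb S$ onto the part of $\Emb X$ below $m$. So if $S$ is a path, this part is a chain of $|\Emb S|$ path embeddings. Now factor $\mathbf 0\to X$ as $\mathbf 0\epi R\emb X$. By the lifting property, $R\emb X$ is least in $\Emb X$. Hence $\Emb R$ is a singleton and $R$ is a path.
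\end{proof}

An object $X$ is \emph{path-generated} if its path embeddings form a colimit cocone. Explicitly, suppose we are given a morphism $f_m\colon\dom m\to V$ for a representative $m$ of each element of $\Path X$, with $f_{m'}k=f_m$ whenever $m'k=m$. Then there is a unique $f\colon X\to V$ with $fm=f_m$ for all $m$. In particular, morphisms out of $X$ that agree on all path embeddings are equal.

\begin{rem}\label{r:arboreal}
In \cite{AR23}, $\C$ is called \emph{arboreal} if it has only a set of paths up to isomorphism, all its objects are path-generated, and:
\begin{enumerate}[label=(\alph*)]
\item pullbacks of quotients along embeddings exist and are quotients;
\item small families of paths have coproducts (so there is an initial object);
\item each morphism from a path to a non-empty coproduct of paths factors through a coproduct injection;
\item if a composite $P\to Q\to R$ of morphisms between paths is a quotient, so is $P\to Q$.
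\end{enumerate}
We shall not assume any of (a)--(d).
\end{rem}

\subsection{Bisimulations}
A morphism $f\colon Z\to X$ is a \emph{pathwise embedding} if $fz$ is an embedding for all $z\in\Path Z$. It is \emph{open} if each commutative square
\[
\begin{tikzcd}
P \arrow[tail]{r}{k} \arrow[tail]{d}[swap]{z} & Q \arrow[tail]{d}{m} \arrow[dashed]{dl} \\
Z \arrow{r}[swap]{f} & X
\end{tikzcd}
\]
with $P,Q$ paths has a diagonal making both triangles commute. A \emph{bisimulation} is a span $X\leftarrow Z\to Y$ of open pathwise embeddings, and $X,Y$ are \emph{bisimilar} if there is one.

\section{Back-and-Forth Systems}\label{s:main}

A \emph{match} between $X$ and $Y$ is a span $(m,n)$ of path embeddings $m\colon P\emb X$ and $n\colon P\emb Y$. A match $(m',n')$ \emph{extends} $(m,n)$ if $m=m'k$ and $n=n'k$ for one and the same $k$. Matches that extend each other are identified.

\begin{defi}\label{d:system}
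A \emph{back-and-forth system} between $X$ and $Y$ is a set $\B$ of matches such that:
\begin{enumerate}[label=(\roman*)]
\item some match in $\B$ has the roots $\bot_X,\bot_Y$ as its legs;
\item if $(m,n)\in\B$ and $m\prec m'$ in $\Path X$, then some $(m',n')\in\B$ extends $(m,n)$;
\item if $(m,n)\in\B$ and $n\prec n'$ in $\Path Y$, then some $(m',n')\in\B$ extends $(m,n)$.
\end{enumerate}
\end{defi}

\begin{thm}\label{t:main}
Suppose that $X\times Y$ exists and that $X$ and $X\times Y$ are path-generated, as is the case for any two objects of an arboreal category that have a product. Then $X$ and $Y$ are bisimilar if, and only if, there is a back-and-forth system between them. In that case there is a bisimulation whose apex is a retract of $X\times Y$.
\end{thm}

\subsection{From bisimulations to systems}
This direction needs no hypothesis on $X$ and $Y$.

\begin{prop}\label{p:easy}
If $X\xleftarrow{f}Z\xrightarrow{g}Y$ is a bisimulation, then $\B=\{(fz,gz)\mid z\in\Path Z\}$ is a back-and-forth system.
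\end{prop}

\begin{proof}
The members of $\B$ are matches because $f,g$ are pathwise embeddings. By Lemma~\ref{l:tree}, $f\bot_Z$ and $g\bot_Z$ have height $0$, which gives (i). If $fz\prec m'$, say $fz=m'k$, openness yields $z'$ with $z'k=z$ and $fz'=m'$. By \eqref{cancel}, $z'\in\Path Z$, so $(m',gz')$ lies in $\B$ and extends $(fz,gz)$. This gives (ii), and (iii) is symmetric.
\end{proof}

\subsection{From systems to bisimulations}
Assume the hypotheses of Theorem~\ref{t:main}, write $W=X\times Y$ with projections $\pi\colon W\to X$ and $\pi'\colon W\to Y$, and let $\B$ be a back-and-forth system. By \eqref{cancel}, a match $(m,n)$ gives a path embedding $\langle m,n\rangle$ into $W$, and extension of matches is the order of $\Path W$. So we regard $\B$ as a subset of $\Path W$. It contains the root, by (i) and Lemma~\ref{l:tree}.

The extensions supplied by (ii) and (iii) raise the height by one. Hence $\{p\in\B\mid\down p\subseteq\B\}$ is still a back-and-forth system, and \emph{we may assume that $\B$ is downwards closed}. We use (ii) in the following form:
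\begin{equation}\label{forth}\tag{F}
\text{if } p\in\B,\ m\in\Path X \text{ and } \pi p=mk, \text{ there is } p'\in\B \text{ with } \pi p'=m \text{ and } p'k=p.
\end{equation}
Indeed, iterating (ii) gives $p'\in\B$ with $\pi p'=m$ and $p'l=p$ for some $l$, and $ml=\pi p=mk$ forces $l=k$. By (iii), the same holds for $Y$ and $\pi'$.

The first step extends each position in $\B$ to a one-way strategy defined on all of $X$.

\begin{lem}\label{l:section}
For each $b\in\B$ there is $s_b\colon X\to W$ such that $s_b\pi b=b$, and $s_bm\in\B$ for all $m\in\Path X$.
\end{lem}

\begin{proof}
By induction on height, choose for each $m\in\Path X$ some $\widehat m\in\B$ with $\pi\widehat m=m$, as follows. If $m\le\pi b$, say $m=\pi bl$, put $\widehat m=bl$. Otherwise $m$ is not the root, so it has a parent $m_0=mk$, and \eqref{forth} applied to $\widehat{m_0}$ provides $\widehat m$ with $\widehat mk=\widehat{m_0}$. In both cases $\widehat m$ restricts to the choice made at the parent of $m$, if there is one. So the $\widehat m$ form a cocone. As $X$ is path-generated, there is $s_b$ with $s_bm=\widehat m$ for all $m$. The first case gives $s_b\pi b=b$.
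\end{proof}

Fix one such $s_b$ for each $b\in\B$. The second step patches these morphisms together.

\begin{lem}\label{l:idempotent}
There is $r\colon W\to W$ such that $rr=r$ and $\B=\{p\in\Path W\mid rp=p\}$.
\end{lem}

\begin{proof}
For $p\in\Path W$, let $b(p)$ be the greatest element of $\B$ in the finite chain $\down p$, and put
\[
r_p=s_{b(p)}\,\pi\,p .
\]
Since $s_b\pi b=b$, we have $s_b\pi q=q$ whenever $q\le b$. In particular, $r_q=q$ for $q\in\B$.

The $r_p$ form a cocone. To see this, let $q=pk$ in $\Path W$, so that $r_pk=s_{b(p)}\pi q$. The elements $q$ and $b(p)$ of $\down p$ are comparable. If $b(p)\le q$, then $b(q)=b(p)$ and so $r_pk=r_q$. If $q\le b(p)$, then $q\in\B$ and so $r_pk=q=r_q$. As $W$ is path-generated, there is $r$ with $rp=r_p$ for all $p$.

We have seen that $r$ fixes the members of $\B$. Conversely, if $rp=p$ then $p=s_{b(p)}\pi p$. So $\pi p\in\Path X$ by \eqref{cancel}, and $p\in\B$ by Lemma~\ref{l:section}.

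Finally, $r$ fixes $s_bm\in\B$ for every $m\in\Path X$, so $rs_b=s_b$. Hence $rrp=rs_{b(p)}\pi p=rp$ for every $p\in\Path W$, and $rr=r$.
\end{proof}

Splitting this idempotent completes the proof of Theorem~\ref{t:main}.

\begin{prop}\label{p:hard}
Factor $r=ie$, with $e\colon W\epi Z$ and $i\colon Z\emb W$. Then $ei=\id_Z$, and $X\xleftarrow{\pi i}Z\xrightarrow{\pi'i}Y$ is a bisimulation.
\end{prop}

\begin{proof}
We have $ieie=ie$ with $i$ monic and $e$ epic, so $ei=\id_Z$. For $z\in\Path Z$ we get $riz=iz$, so $iz\in\B$ by Lemma~\ref{l:idempotent}. Thus $\pi iz$ and $\pi'iz$ are embeddings, and both legs are pathwise embeddings.

For openness, suppose $\pi iz=mk$ with $z\in\Path Z$ and $m\in\Path X$. By \eqref{forth} there is $p'\in\B$ with $\pi p'=m$ and $p'k=iz$. Then $ep'$ is the required diagonal:
\[
(ep')k=eiz=z,\qquad \pi i(ep')=\pi rp'=\pi p'=m .
\]
The same argument applies to $\pi'i$.
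\end{proof}

\begin{rem}
Neither connectedness nor tree-connectedness enters the proof. It therefore applies unchanged to the synchronisation trees that prompted the revision of the axioms in \cite{JR26}.
\end{rem}

\section{Spans and Pairs}\label{s:pairs}

We now turn to the formal definition in \cite[Definition~6.1]{AR23}, which we rename to keep the two notions apart.

\begin{defi}
A \emph{pair system} between $X$ and $Y$ is a set of pairs $(m,n)\in\Path X\times\Path Y$ with $\dom m\cong\dom n$, subject to the following conditions. It contains $(\bot_X,\bot_Y)$. If it contains $(m,n)$ and $m\prec m'$, then it contains some $(m',n')$ with $n\prec n'$. The same holds with $X$ and $Y$ exchanged.
\end{defi}

A pair does not specify an isomorphism between its two domains, so nothing requires these isomorphisms to extend one another. This is harmless under the following condition on $\C$:
\begin{equation}\label{homog}\tag{H}
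\text{if } k,l\colon P\emb Q \text{ are embeddings of paths, then } l=\alpha k \text{ for some automorphism } \alpha \text{ of } Q.
\end{equation}

\begin{prop}\label{p:pairs}
If there is a back-and-forth system between $X$ and $Y$, then there is a pair system between them. Under \eqref{homog}, the converse holds.
\end{prop}

\begin{proof}
Replace each match in a back-and-forth system by the pair of elements of $\Path X$ and $\Path Y$ that its legs represent. The two legs of a match have equal height, so the result is a pair system.

Conversely, given a pair system, let $\B$ consist of all matches whose legs represent one of its pairs. Condition (i) is clear. For (ii), let $(m,n)\in\B$ and $m\prec m'$, say $m=m'k$ with $k\colon P\emb Q$. The pair system supplies $n'\succ n$, which we may represent with domain $Q$. Write $n=n'l$, and $l=\alpha k$ by \eqref{homog}. Then $(m',n'\alpha)$ lies in $\B$ and extends $(m,n)$. Condition (iii) is symmetric.
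\end{proof}

Together with Theorem~\ref{t:main}, this gives the conclusion of \cite[Theorem~6.4]{AR23} in its published form.

\begin{cor}\label{c:pairs}
Let $X,Y$ be objects with a product in an arboreal category satisfying \eqref{homog}. Then $X$ and $Y$ are bisimilar if, and only if, there is a pair system between them.\qed
\end{cor}

Condition \eqref{homog} holds, with $\alpha=\id$, whenever there is at most one embedding between two paths. So the corollary applies wherever the conclusion of \cite[Lemma~3.15(c)]{AR23} is true. This includes forests, trees, and the coalgebras of the Ehrenfeucht--Fra\"{i}ss\'{e}, pebbling and modal comonads, since there is at most one height-preserving map between two finite chains.

In general, the proof of that lemma shows only that two embeddings $P\emb Q$ are equal in $\Path Q$, that is, equal up to an automorphism of $P$. The next example shows that \eqref{homog} cannot simply be omitted from Corollary~\ref{c:pairs}.

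\begin{exa}\label{e:counter}
Consider the following category. An object consists of a set $V$ of \emph{vertices} with a fixed-point-free involution, whose orbits we call \emph{edges}, a set $T$ of \emph{tokens}, and a map $T\to V$ placing each token on a vertex. A morphism is a pair of maps, on vertices and on tokens, commuting with this structure. Quotients and embeddings are the componentwise surjections and injections. Binary products, coproducts and pullbacks are computed componentwise, so the factorisation system is proper and (a), (b) of Remark~\ref{r:arboreal} hold.

An object with two edges or two tokens has incomparable subobjects. So, up to isomorphism, the paths are the empty object $\mathbf 0$, the edge $E=\{0,1\}$, and the edge $E^\bullet$ with one token, placed on $0$. A non-empty path has a single edge, which gives (c). All morphisms between paths are injective, which gives (d). A morphism out of any object amounts to a choice of maps on its edges together with compatible images for its tokens, so every object is path-generated. The category is therefore arboreal in the sense of \cite{AR23}, and has binary products.

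Let $X=E^\bullet$, and let $Y$ be the edge $E$ with one token on each vertex. The tree $\Path X$ is the chain $\mathbf 0<E<E^\bullet$. The tree $\Path Y$ consists of $\mathbf 0<E$ with two copies of $E^\bullet$ above $E$. The pairs of equal height form a pair system.

Suppose that $X\xleftarrow{f}Z\xrightarrow{g}Y$ is a bisimulation. Openness of $f$, applied to $\mathbf 0\emb E$, shows that $Z$ has an edge. One of its vertices $v$ satisfies $f(v)=1$. The vertex $g(v)$ carries a token, so openness of $g$, applied to $E\emb E^\bullet$, shows that $v$ carries a token. Its image under $f$ is a token on the vertex $1$ of $X$, and there is no such token. Hence $X$ and $Y$ are not bisimilar.
\end{exa}

\section{Further Directions}

We close with two questions raised by the proof.
\begin{itemize}
\item Let $R\colon\mathscr E\to\C$ be a right adjoint, with $\C$ arboreal and $\mathscr E$ having binary products. Since $Ra\times Rb\cong R(a\times b)$, Theorem~\ref{t:main} shows that bisimilarity of $Ra$ and $Rb$ is always witnessed by an idempotent on $R(a\times b)$. This is an idempotent on $a\times b$ in the Kleisli category of the induced comonad. How much of the theory can be carried out in the idempotent completion of that category?
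\item The positive bisimulations of Abramsky, Laure and Reggio \cite{ALR25} are constructed under additional assumptions on colimits of paths. Can a retraction take the place of those colimits too?
\end{itemize}

\begin{thebibliography}{DGG16}

\bibitem[ADW17]{ADW17}
S.~Abramsky, A.~Dawar, and P.~Wang.
The pebbling comonad in finite model theory.
In \emph{Proceedings of LICS}, 2017.

\bibitem[ALR25]{ALR25}
S.~Abramsky, T.~Laure, and L.~Reggio.
Existential and positive games: a comonadic and axiomatic view.
arXiv:2503.01247, 2025.

\bibitem[AR21]{AR21}
S.~Abramsky and L.~Reggio.
Arboreal categories and resources.
In \emph{Proceedings of ICALP}, LIPIcs 198, pages 115:1--115:20, 2021.

\bibitem[AR23]{AR23}
S.~Abramsky and L.~Reggio.
Arboreal categories: an axiomatic theory of resources.
\emph{Logical Methods in Computer Science}, 19(3):14:1--14:36, 2023. arXiv:2102.08109.

\bibitem[AS18]{AS18}
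S.~Abramsky and N.~Shah.
Relating structure and power: comonadic semantics for computational resources.
In \emph{Proceedings of CSL}, pages 2:1--2:17, 2018.

\bibitem[AS21]{AS21}
S.~Abramsky and N.~Shah.
Relating structure and power: comonadic semantics for computational resources.
\emph{Journal of Logic and Computation}, 31(6):1390--1428, 2021.

\bibitem[DGG16]{DGG16}
J.~Dubut, \'E.~Goubault, and J.~Goubault-Larrecq.
Bisimulations and unfolding in $\mathcal P$-accessible categorical models.
In \emph{Proceedings of CONCUR}, LIPIcs, article 25, 2016.

\bibitem[FK72]{FK72}
P.J.~Freyd and G.M.~Kelly.
Categories of continuous functors, I.
\emph{Journal of Pure and Applied Algebra}, 2(3):169--191, 1972.

\bibitem[JNW96]{JNW96}
A.~Joyal, M.~Nielsen, and G.~Winskel.
Bisimulation from open maps.
\emph{Information and Computation}, 127(2):164--185, 1996.

\bibitem[JR26]{JR26}
T.~Jakl and L.~Reggio.
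On the axioms of arboreal categories.
arXiv:2603.21841, 2026.

\bibitem[RR23]{RR23}
L.~Reggio and C.~Riba.
Finitely accessible arboreal adjunctions and Hintikka formulae.
arXiv:2304.12709, 2023.

\end{thebibliography}

\end{document}
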